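# Edge-choosability and precolouring extension in planar graphs: the threshold eleven

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a planar graph of maximum degree at most $\Delta$ whose edges have lists of size $\Delta+d$. Harrelson, McDonald and Puleo proved that every list-edge-colouring of a subgraph of maximum degree at most $d$ extends to $G$ if $\Delta\ge d+16$. We prove that $\Delta\ge d+11$ suffices, and we improve each of their other three thresholds. The result is new even for $d=0$: planar graphs of maximum degree $\Delta\ge 11$ are $\Delta$-edge-choosable. This lowers the bound $12$ proved by Borodin, Kostochka and Woodall in 1997.

## 1. Introduction

Graphs are finite and simple. Given lists $L(e)$ on the edges, an *$L$-colouring* is a proper edge-colouring from these lists.

Let $G$ be planar with maximum degree at most $\Delta$, and let all lists have size at least $\Delta+t$. Suppose a subgraph $H$ of maximum degree at most $d$ has been $L$-coloured. We ask whether this colouring extends to $G$.

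**Previous results.** Harrelson, McDonald and Puleo [8] showed that extension can fail if $t<d$. For $t\ge1$ they proved that it is possible under the conditions in the middle column below, improving and generalising a result of Edwards et al. [6].

| Case | Condition in [8] | Condition in this paper |
|---|---|---|
| $t=d$ | $\Delta\ge d+16$ | $\Delta\ge d+11$ |
| $t=d+1$ | $\Delta\ge d+9$ | $\Delta\ge d+8$ or $\Delta\le d+3$ |
| $t=d+2$ | $\Delta\ge d+8$ | $\Delta\ne d+6$ |
| $t=d+3$ | $\Delta\ge d+7$ | no condition |
| $t\ge d+4$ | no condition | no condition |

More was known for $d=0$. Borodin, Kostochka and Woodall [4] proved that planar graphs of maximum degree $\Delta\ge12$ are $\Delta$-edge-choosable and $(\Delta+1)$-total-choosable; see [5] for another proof of the first statement. To my knowledge, the bound $12$ has not been lowered for general planar graphs. Planar graphs are $(\Delta+1)$-edge-choosable when $\Delta\ge8$ (Bonamy [2]) and when $\Delta\le4$ (see [9]).

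**New results.**

**Theorem 1.** *Let $0\le d\le t$ be integers. Let $G$ have maximum degree at most $\Delta$, and let $|L(e)|\ge\Delta+t$ for every edge $e$. Let $H$ be a subgraph of maximum degree at most $d$ such that $G-E(H)$ is planar. If the condition in the last column of the table holds, then every $L$-colouring of $H$ extends to $G$.*

We deduce this from a theorem with local list sizes, in the sense of [3, 4].

**Theorem 2.** *A planar graph $G$ is $L$-colourable if either*

*(a) $|L(uv)|\ge\max\{\deg u,\deg v,11\}$ for every edge $uv$, or*

*(b) $|L(uv)|\ge\max\{\deg u,\deg v,8\}+1$ for every edge $uv$.*

**Theorem 3.** *Every planar graph of maximum degree $\Delta\ge11$ is $\Delta$-edge-choosable and $(\Delta+1)$-total-choosable.*

The main new idea is in Section 3, where a minimum-cut argument strengthens the bound on the number of low-degree vertices used in [4, 8]. Theorem 2(b) is a local strengthening of Bonamy's theorem. Its proof follows the outline of hers but is self-contained.

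I do not claim that the constants $11$ and $8$ are optimal.

## 2. Theorem 2 implies Theorem 1

We use one published result on general graphs.

**Theorem A** (Borodin, Kostochka and Woodall [4]). *A graph is $L$-colourable if every edge $uv$ satisfies*
$$|L(uv)|\ge\max\{\deg u,\deg v\}+\left\lfloor\tfrac12\min\{\deg u,\deg v\}\right\rfloor .$$

As in [6, 8], let $G'=G-E(H)$, and obtain $L'(e)$ from $L(e)$ by deleting the colours of adjacent edges of $H$. We must $L'$-colour $G'$.

Put $D=\Delta-d$, $\ell=t-d$ and $f(v)=\Delta-\deg_H v$. Then $f(v)\ge\max\{\deg_{G'}v,D\}$. If the ends of $uv$ have degrees $p\ge q$ in $G'$, then
$$|L'(uv)|\ \ge\ f(u)+f(v)-D+\ell\ \ge\ \max\{p,D\}+\ell+\max\{q-D,0\}.$$

- If $D\ge11$, Theorem 2(a) applies.
- If $\ell\ge1$ and $D+\ell\ge9$, Theorem 2(b) applies.
- If $D\le2\ell+1$, then $\lfloor q/2\rfloor\le\ell+\max\{q-D,0\}$, so Theorem A applies.

These cases cover the last column of the table. ∎

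**Remark.** A hypothesis on $\Delta-d$ is necessary when $t=d$. For $2\le D\le5$, there is a planar graph of maximum degree $D$ that is not $D$-edge-colourable. Attach $d$ pendant edges to each of its vertices, and precolour all of these with distinct new colours. Give each original edge the colours $1,\dots,D$ and the $2d$ colours of the adjacent pendant edges. With $\Delta=D+d$, these lists have size $\Delta+d$, and there is no extension.

## 3. The threshold eleven

We use Galvin's method [7] in the following form.

**Lemma 4.** *Let $B$ be a bipartite graph with a linear order on the edges at each vertex. Suppose that, for every edge $e$, fewer than $|L(e)|$ edges precede $e$ at its two ends in total. Then $B$ is $L$-colourable.*

*Proof.* Process the colours one at a time. For a colour $\alpha$, consider the uncoloured edges whose lists contain $\alpha$. By the Gale–Shapley theorem they contain a matching $M$ such that each of the others is preceded, at one of its ends, by an edge of $M$. Colour $M$ with $\alpha$. An edge that is never coloured would have a different predecessor for each colour in its list, which is impossible. ∎

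**Lemma 5.** *Let $B$ be bipartite with parts $X,Y$, where $\deg_Bx\le3$ for all $x\in X$, and let $c:Y\to\{1,2\}$. Suppose $B$ has a subgraph $F$ with*
$$\deg_Fx\le2\quad(x\in X),\qquad \deg_Fy=c(y)\quad(y\in Y).\tag{1}$$
*Then $B$ is $L$-colourable whenever $|L(xy)|\ge\deg_By+2-c(y)$ for all edges $xy$ with $x\in X$, $y\in Y$.*

*Proof.* Since $F$ is bipartite with maximum degree at most $2$, its edges split into two matchings $M_0,M_1$. At each $x\in X$, order the edges as $M_0$, then $M_1$, then the edges outside $F$. At each $y\in Y$, put the edges outside $F$ first, then $M_1$, then $M_0$.

The number of predecessors of an edge $xy$ is at most

- $0+(\deg_By-1)$ if $xy\in M_0$;
- $1+(\deg_By-c(y))$ if $xy\in M_1$;
- $2+(\deg_By-c(y)-1)$ otherwise.

Each bound is at most $\deg_By+1-c(y)$, so Lemma 4 applies. ∎

**Lemma 6.** *Let $G$ be a nonempty planar graph of minimum degree at least $2$. Suppose $\deg u+\deg v\ge13$ for every edge $uv$ with $\deg u\le5$. Put $c(y)=1$ if $\deg y=10$, and $c(y)=2$ if $\deg y\ge11$.*

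*Then there is a nonempty set $X$ of vertices of degree at most $3$ such that the bipartite graph of edges between $X$ and $Y=N(X)$ has a subgraph $F$ satisfying (1).*

Note that any such $X$ is independent and that its neighbours have degree at least $10$.

*Proof.* Suppose not. Let $n_i$ and $n_{\ge i}$ count the vertices of degree $i$ and of degree at least $i$. We first prove
$$2(n_2+n_3)\le n_{10}+3n_{\ge11}.\tag{2}$$

Let $X$ be any nonempty set of vertices of degree at most $3$. For $S\subseteq N(X)$, put
$$c(S)=\sum_{y\in S}c(y),\qquad \rho(S)=\sum_{x\in X}\min\{2,|N(x)\cap S|\}.$$
Form a network with an arc of capacity $c(y)$ from the source to each $y\in N(X)$, an arc of capacity $1$ from $y$ to each neighbour in $X$, and an arc of capacity $2$ from each $x\in X$ to the sink.

Since $F$ does not exist, the maximum flow is less than $c(N(X))$. By the max-flow min-cut theorem, some $S\subseteq N(X)$ has $\rho(S)<c(S)$. Choose such an $S$ minimal under inclusion. It is nonempty.

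For $y\in S$, let $p(y)$ count the vertices of $X$ whose only neighbour in $S$ is $y$. Minimality gives
$$c(S)-c(y)\le\rho(S\setminus\{y\})\le\rho(S)-p(y)<c(S)-p(y),$$
so $p(y)\le c(y)-1$. Consequently
$$2|N(S)\cap X|=\rho(S)+\sum_{y\in S}p(y)\le\sum_{y\in S}\bigl(2c(y)-1\bigr).\tag{3}$$

Start with $X$ equal to the set of all vertices of degree at most $3$. Repeatedly find such a set $S$ and remove $N(S)$ from $X$, until $X$ is empty. The sets $S$ are pairwise disjoint, because a used vertex has no neighbours left in $X$. Summing (3) proves (2).

We now use planarity twice. First delete the vertices of degree $2$, which are independent. The remaining nonempty planar graph has fewer than three times as many edges as vertices. This gives $\sum_i(i-6)n_i<-2n_2$, and hence
$$\sum_{i\ge8}(i-6)n_i<2n_2+3n_3+2n_4+n_5.\tag{4}$$

Next, all neighbours of vertices of degree $3$, $4$ or $5$ have degree at least $8$. A bipartite planar graph has at most twice as many edges as vertices, so
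$$3n_3+4n_4+5n_5\le2(n_3+n_4+n_5+n_{\ge8}).$$
In particular $n_3+2n_4+n_5\le2n_{\ge8}$. Substituting into (4) yields
$$2n_{10}+3n_{\ge11}\le\sum_{i\ge8}(i-8)n_i<2(n_2+n_3),$$
contradicting (2). ∎

**Proof of Theorem 2(a).** The hypothesis passes to subgraphs, so take a counterexample $G$ all of whose proper subgraphs are $L$-colourable. It has no isolated vertices.

No colouring of $G-uv$ extends to $uv$. Hence
$$\deg u+\deg v-2\ge\max\{\deg u,\deg v,11\}$$
for every edge $uv$, and Lemma 6 applies. Let $X$ be the set it provides, and let $B$ be the graph of edges meeting $X$.

Colour $G-X$. An edge $xy$ of $B$, with $x\in X$, retains at least
$$\max\{\deg y,11\}-(\deg y-\deg_By)=\deg_By+2-c(y)$$
colours. Lemma 5 completes the colouring, a contradiction. ∎

**Proof of Theorem 3.** The edge statement follows from Theorem 2(a). For total colouring, fix $k\ge11$. Let $G$ be a minimal planar graph of maximum degree at most $k$ that cannot be totally coloured from some lists of size $k+1$. It has no isolated vertices.

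Suppose an edge $uv$ has $\deg u\le5$ and $\deg u+\deg v\le k+1$. Totally colour $G-uv$ and uncolour $u$. At most $k$ colours are forbidden for $uv$, and then at most $10$ for $u$, so both can be coloured. Thus no such edge exists. In particular, $G$ has minimum degree at least $2$, and Lemma 6 applies.

Take $X$ and $B$ as before, and totally colour $G-X$. Each edge $xy$ of $B$ retains at least
$$k-\deg y+\deg_By\ge\deg_By+2-c(y)$$
colours. Colour $B$ by Lemma 5. Finally colour the vertices of $X$, each of which has at most six forbidden colours. This is a contradiction. ∎

## 4. Proof of Theorem 2(b)

Let $G$ be a counterexample all of whose proper subgraphs are $L$-colourable. It is connected. Fix a plane embedding. In this section, "colouring" means $L$-colouring.

A *$k$-vertex* has degree $k$ in $G$, and a *$k$-neighbour* is a neighbour of degree $k$. A vertex is *low* if its degree is at most $5$, and *big* if its degree is at least $8$. A $5$-vertex is *needy* if it has at most one big neighbour.

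### 4.1 Recolouring at a vertex

For a partial colouring and an edge $vw$, let $A_v(w)$ be the set of colours of $L(vw)$ not used on any edge at $w$ other than $vw$. Put $a(w)=\max\{2,10-\deg w\}$. The hypothesis on $L$ gives
$$|A_v(w)|\ge a(w)+j,\tag{5}$$
where $j$ counts the edges at $w$, other than $vw$, that are uncoloured or have a colour outside $L(vw)$.

Colouring $G-vw$ shows that $\deg v>a(w)$. This gives the first of two basic properties.

**(P1)** *The minimum degree is at least $3$, and $\deg v+\deg w\ge11$ for every edge $vw$. In particular, low vertices are pairwise nonadjacent.*

**(P2)** *Two $3$-vertices have at most one common neighbour.*

If (P2) fails, colour everything except the resulting $4$-cycle. By (5), each edge of the cycle retains two colours, and even cycles are $2$-edge-choosable.

A *recolouring at $v$* reassigns colours to the coloured edges at $v$, keeping the colouring valid. It is a choice of distinct representatives of the corresponding sets $A_v(w)$. An edge is *movable at $v$* if some recolouring at $v$ changes its colour. We often use the following observation.

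**(O)** *If a recolouring at $z\ne v$ changes the colour $\beta$ of $zw$, and $\beta\in L(vw)$, then $\beta$ enters $A_v(w)$.*

A *tight set at $v$* is a set $T$ of at least two edges, all movable at $v$, such that for each $vw\in T$ every colour of $A_v(w)$ appears on $T$. In particular $|A_v(w)|\le|T|$ for $vw\in T$.

**Lemma 7.** *If some coloured edge at $v$ is not movable at $v$, then there is a tight set at $v$.*

*Proof.* Form a digraph on the coloured edges at $v$, with an arc from $vw$ to each other edge whose colour lies in $A_v(w)$. Let $e$ be immovable. No edge $vw$ reachable from $e$ has a colour in $A_v(w)$ that is unused at $v$, since shifting colours along a path would then move $e$.

Let $T$ be a terminal strong component reachable from $e$. For $vw\in T$, all colours of $A_v(w)$ appear on $T$, so $|T|\ge2$ by (5). Each edge of $T$ therefore lies on a directed cycle and is movable. ∎

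**Lemma 8.** *Let $w,w'$ be distinct neighbours of $v$, and let $z\notin\{v,w,w'\}$ be adjacent to $w$. Suppose that $A_v(w)$ and $A_v(w')$ are equal sets of size two, both before and after a recolouring at $z$. Then that recolouring does not change $zw$.*

*Proof.* By (5), the old colour $\beta$ of $zw$ lies in $L(vw)$. If $zw$ changes, then $\beta$ enters $A_v(w)$ and hence also $A_v(w')$. So $zw'$ is an edge that also had colour $\beta$, which is impossible. ∎

### 4.2 Forbidden configurations

The first two configurations below appear in [2], and the third is a variant of one there.

**Lemma 9.** *$G$ contains none of the following, where the named vertices are distinct.*

*(i) A $5$-vertex $x$ adjacent to all vertices of a path $vwv'$ of $6$-vertices.*

*(ii) A triangle $uwx$ with degrees $7,6,5$ respectively, a $6$-neighbour $y$ of $x$, and a $5$-vertex $x'$ adjacent to $u$ and $w$.*

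*(iii) A triangle $uwx$ with degrees $7,6,5$ respectively, a $6$-neighbour $y$ of $x$, a $4$-neighbour $z$ of $u$, and a low neighbour $z'$ of $u$.*

*Proof.* Let $J$ consist of the edges mentioned, and colour $G-E(J)$. Consider the polynomial $\prod(\xi_e-\xi_f)$ over pairs of adjacent edges of $J$. It is a product of Vandermonde determinants, one for each vertex.

Its terms correspond to *rankings*, in which each vertex $v$ ranks its $J$-edges bijectively by $0,\dots,\deg_Jv-1$. The exponent of $\xi_e$ is the sum of the two ranks of $e$. If exactly one ranking gives a particular exponent vector, its coefficient is $\pm1$. The Combinatorial Nullstellensatz [1] then colours $J$ from any lists whose sizes exceed these exponents.

Use the following rankings. Each pair gives the ranks at the two ends in the order written.

- (i) $xv\,(2,0)$, $xw\,(1,2)$, $xv'\,(0,1)$, $wv\,(0,1)$, $wv'\,(1,0)$. The remaining lists have sizes at least $3,4,3,2,2$.
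- (ii) $ux\,(2,0)$, $uw\,(1,0)$, $ux'\,(0,1)$, $wx\,(1,2)$, $wx'\,(2,0)$, $xy\,(1,0)$. The sizes are at least $3,2,2,4,3,2$.
- (iii) $ux\,(3,0)$, $uz\,(2,0)$, $uz'\,(1,0)$, $uw\,(0,1)$, $wx\,(0,2)$, $xy\,(1,0)$. The sizes are at least $4,3,2,2,3,2$.

Each ranking is determined by its exponents. In (i), rank $2$ must go to $xw$ at $w$, and then to $xv$ at $x$. In (ii), rank $2$ must go to $ux$ at $u$, then to $wx$ at $x$, and then to $wx'$ at $w$. In (iii), the ranks of the pendant edges of $J$ are forced, and rank $3$ at $u$ must go to $ux$. The remaining ranks follow in each case. So the colouring extends, a contradiction. ∎

**Lemma 10.** *Let $u$ be an $8$-vertex and $Q$ its set of $3$-neighbours. Put $W=N(u)\cap N(Q)$ and $R=N(u)\setminus(Q\cup W)$.*

*(a) If $W\ne\emptyset$, then every colouring of $G-Q$ has a tight set at $u$ whose edges all go to $R$. Hence either $|R|\ge5$ or $R$ contains two vertices that are not low.*

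*(b) Suppose the neighbours of $u$ form a cycle $x_1w_1x_2w_2x_3w_3x_4w_4$, where $\deg x_1=3$ and $x_2,x_3,x_4$ have degree $4$ or $5$. Then $x_2,x_3,x_4$ are $5$-vertices and every $w_i$ is big.*

*Proof.* Three sets of size at least two have distinct representatives unless they are all the same $2$-set.

(a) Colour $G-Q$, and let $x\in Q$ have neighbours $u,w,w'$. We can colour the edges at the other vertices $x'\in Q$ one vertex at a time, because $|A_{x'}(u)|\ge3$ while $ux$ is uncoloured. By (P2), this does not affect $A_x(w)$ or $A_x(w')$.

The colouring cannot be completed at $x$. So $A_x(w)$ and $A_x(w')$ are equal $2$-sets in every colouring of $G-Q$. By Lemma 8, no edge from $u$ to $W$ is movable at $u$, and Lemma 7 gives the tight set. If this set includes an edge to a low vertex, it has size at least $5$ by (5).

(b) Here $Q=\{x_1\}$ and $R=\{x_2,w_2,x_3,w_3,x_4\}$, and $w_1,w_4$ are big. By (a), each colouring of $G-x_1$ satisfies one of the following.

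- **(A)** $A_u(w_2)=A_u(w_3)$ has size two. Then $w_2,w_3$ are big.
- **(B)** The set $C$ of five colours on the edges from $u$ to $R$ contains $A_u(r)$ for all $r\in R$. Then $x_2,x_3,x_4$ are $5$-vertices and $A_u(x_2)=A_u(x_3)=A_u(x_4)=C$.

Also, $A_{x_1}(u)$, $A_{x_1}(w_1)$ and $A_{x_1}(w_4)$ are equal $2$-sets in every such colouring.

Suppose some $x_i$ is a $4$-vertex. Then (A) always holds. By Lemma 8, no edge from $x_i$ to $\{u,w_1,w_2,w_3,w_4\}$ is movable at $x_i$. This leaves at most one movable edge at $x_i$, contradicting Lemma 7.

Now suppose $w_2$ is not big. Then (B) always holds. Fix a colouring, and uncolour the five edges from $u$ to $R$, together with $w_2x_2$ and $w_2x_3$. Each of these last two edges now meets at most seven coloured edges, so it has two available colours. Recolour the pair so that at least one of them changes colour.

The edges $uw_2,uw_3,ux_2,ux_3,ux_4$ have at least $1,2,4,4,5$ available colours in $C$, respectively. Colour them greedily in this order. In the new colouring, $A_u(x_4)$ is still $C$. By (5), the old colour of a changed edge $w_2x_i$ lies in $L(ux_i)$, so $A_u(x_i)$ has gained a colour outside $C$. This contradicts (B). By symmetry $w_3$ is also big. ∎

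**Lemma 11.** *Suppose the neighbours of a $7$-vertex $u$ form a path $w_0x_1w_1x_2w_2x_3w_3$, where each $x_i$ is a $4$-vertex or a needy $5$-vertex. Then at most one $x_i$ is a $4$-vertex.*

*Proof.* Suppose at least two are. We consider colourings of $G-\{ux_1,ux_2,ux_3\}$. In this proof, "$4$-vertex" refers only to the $x_i$.

The three missing edges have at least $2,2,1$ available colours, in some order, and cannot all be coloured. By Hall's theorem they have exactly two available colours in total. Let $C$ consist of these two colours and the four colours used at $u$. Then $A_u(x_i)\subseteq C$ for each $i$, with equality for $4$-vertices. The colours used at a $4$-vertex $x$ therefore form the $3$-set $D_x=L(ux)\setminus C$.

A recolouring at $u$ or at any $x_i$ leaves the edges of some $4$-vertex untouched. So it preserves $C$, and hence every $D_x$. Considering recolourings of a single edge, we obtain
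$$A_u(w_j)\subseteq C\ \text{ for all }j,\qquad A_x(w)\subseteq D_x\ \text{ for each coloured edge }xw\text{ at a 4-vertex }x.\tag{6}$$

Call $w_j$ *active* if it is not big or if $uw_j$ is movable at $u$. A recolouring at a $4$-vertex involves only colours outside $C$. By (6), it changes neither the sets $A_u(w_j)$ nor which vertices are active.

**Claim 1.** *Let $w=w_j$ be active and next to a $4$-vertex $x$ on the path. Then $|A_x(w)|=3$. If $uw$ is movable at $u$, then $w$ is big. The other path edge $x'w$ at $w$, if it exists, is not movable at $x'$.*

If $uw$ is movable at $u$, its colour lies outside $L(xw)$, by (O) and (6). Each of the two reasons for being active thus raises the lower bound in (5) above $2$ by at least one. But $|A_x(w)|\le3$ by (6). So exactly one reason holds, $A_x(w)=D_x$, and the colour of $x'w$ lies in $L(xw)\setminus D_x$. Moving $x'w$ would contradict (6), by (O). This proves Claim 1.

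**Claim 2.** *Suppose $w_i$ is active, $j\ne i$, and every $x_k$ between $w_i$ and $w_j$ is a $4$-vertex. Then $|A_u(w_j)|\ge3$. If moreover $w_j$ lies between two $4$-vertices on the path, then $w_j$ is not active.*

Assume $i<j$. We show by induction on $j$ that, after suitable recolourings at $4$-vertices, $x_jw_j$ is movable at $x_j$. By Lemma 7, whenever it is not movable, the other two coloured edges at $x_j$ have equal sets $A_{x_j}(\cdot)$ of size two.

For $j=i+1$, this is impossible by Claim 1. For larger $j$, we may assume by induction that $x_{j-1}w_{j-1}$ is movable at $x_{j-1}$. By Lemma 8, the edge $x_jw_j$ is movable either before or after that move.

Once $x_jw_j$ is movable, its colour lies outside $L(uw_j)$, by (O) and (6). So (5) gives $|A_u(w_j)|\ge3$. The last assertion follows from Claim 1 with $x=x_{j+1}$. This proves Claim 2.

We also need the following consequence of Lemma 7. A tight set of size two requires two big neighbours. Hence:

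**(N)** *If one of the four coloured edges at a needy $x_i$ is not movable at $x_i$, then the other three form a tight set.*

Up to symmetry there are three cases.

*Case 1: all the $x_i$ are $4$-vertices.* By Lemma 7, at least two edges are movable at $u$, so at least two $w_j$ are active. By Claim 2, neither $w_1$ nor $w_2$ is active. So $\{uw_0,uw_3\}$ is tight. Then $w_0$ is active and $|A_u(w_3)|=2$, contradicting Claim 2.

*Case 2: $x_2$ is needy.* We may assume $w_1$ is not big, so it is active. By Claim 1, $uw_1$ is not movable at $u$ and $x_2w_1$ is not movable at $x_2$. By (N), $x_2w_2$ is movable at $x_2$, so $w_2$ is not active by Claim 1. Therefore $\{uw_0,uw_3\}$ is tight and $|A_u(w_0)|=2$. This contradicts Claim 2 for the active vertex $w_1$.

*Case 3: $x_3$ is needy.* Then $w_2$ and $w_3$ are not both big.

If $w_1$ is active, then $w_0$ and $w_2$ are not, by Claim 2. So $w_2$ is big and $\{uw_1,uw_3\}$ is tight. This makes $w_3$ big too, a contradiction. Hence $w_1$ is not active, and there is a tight set $T\subseteq\{uw_0,uw_2,uw_3\}$.

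We rule out $|T|=2$. The pair $\{uw_2,uw_3\}$ would make both $w_2$ and $w_3$ big. The pair $\{uw_0,uw_2\}$ contradicts Claim 2. The pair $\{uw_0,uw_3\}$ makes $w_3$ big and hence $w_2$ active, again contradicting Claim 2. So $|T|=3$.

By Claim 1, $w_2$ is big and $x_3w_2$ is not movable at $x_3$. By (N), we can move $x_3w_3$ from its colour $\beta$ to a colour $\beta'$ that currently appears on another edge at $x_3$. Since $w_3$ is not big, $|A_u(w_3)|\le3\le a(w_3)$. Thus $\beta\in L(uw_3)$ by (5), and $\beta\in C$ by (O) and (6).

The same argument applies to the colouring after the move, which has the same set $C$. So $\beta'\in C$ as well. In the original colouring, $A_u(x_3)\subseteq C\setminus\{\beta,\beta'\}$ then has at most four elements, contradicting (5). ∎

### 4.3 Discharging

Give each vertex $v$ charge $\deg v-6$, and each face of length $m$ charge $2m-6$. By Euler's formula, the total is $-12$. Incidences with faces are counted with multiplicity.

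Following [2], adjacent vertices are *weak* neighbours if both faces at their edge are triangles. They are *semi-weak* neighbours if one face is a triangle and the other has length $4$. For weak neighbours, the third vertices of the two triangles are called the *flanks*.

Redistribute the charge as follows.

- **R1.** A low vertex takes $1$ from each incident face of length $4$, and $2$ from each longer incident face.
- **R2.** A $3$-vertex takes $1$ from each weak neighbour and $\frac12$ from each semi-weak neighbour. A $4$-vertex takes $\frac12$ from each weak neighbour.
- **R3.** A $5$-vertex takes $\frac13$ from a big weak neighbour if both flanks are big, and $\frac12$ from any other big weak neighbour.
- **R4.** From each weak $7$-neighbour, a needy $5$-vertex $x$ takes
  - $\frac12$ if both flanks are $6$-vertices;
  - $\frac38$ if exactly one flank is a $6$-vertex and $x$ has another $6$-neighbour;
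  - $\frac14$ otherwise.

We show that every final charge is nonnegative.

**Faces and 6-vertices.** A face of length $m$ has at most $\lfloor m/2\rfloor$ incidences with low vertices, so it can afford R1. Vertices of degree $6$ keep charge $0$.

**3-vertices.** If none or all of the three faces are triangles, the vertex receives at least $3$. With exactly two triangles, it receives $1$ from a weak neighbour, plus either $2$ or $1+\frac12+\frac12$. With exactly one triangle, it receives either at least $2+1$ from faces, or $1+1+\frac12+\frac12$.

**4-vertices.** With four, three, or at most two incident triangles, the vertex receives at least $4\cdot\frac12$, $1+2\cdot\frac12$, or $2$, respectively.

**5-vertices.** By R1 we may assume that all five faces are triangles. The neighbours then form a cycle, which has no three consecutive $6$-vertices by Lemma 9(i). With at least two big neighbours, R3 supplies at least $1$.

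With exactly one big neighbour, R3 supplies $\frac12$. Either there are at least two $7$-neighbours, or there is one and both its flanks are $6$-vertices. So R4 supplies at least $\frac12$.

Suppose there is no big neighbour. With at most one $6$-neighbour, R4 supplies at least $4\cdot\frac14$. With two, it supplies at least $\frac38+\frac38+\frac14$. Otherwise the cyclic degree pattern is $6,6,7,6,7$, and R4 supplies $\frac12+\frac12$.

**7-vertices.** A $7$-vertex $u$ pays at most three neighbours, and at most $\frac12$ to each. We may assume it pays three. They are then arranged as in Lemma 11, so at most one is a $4$-vertex.

If one is a $4$-vertex, Lemma 9(iii) shows that the other two each take $\frac14$. If none is, Lemma 9(ii) shows that $x_2$ takes $\frac14$ and that $x_1,x_3$ each take at most $\frac38$. In both cases $u$ pays at most $1$.

**Big vertices.** Let $u$ have degree $m\ge8$. Suppose it pays $p$ neighbours, of which $q$ are weak $3$-neighbours. It pays at most $(p+q)/2$.

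No two paid neighbours are consecutive around $u$. Otherwise, by (P1), they would be semi-weak $3$-neighbours on a common face of length $4$, contrary to (P2). So $p\le\lfloor m/2\rfloor$. By (P2), weak $3$-neighbours are at least three positions apart, so $q\le\lfloor m/3\rfloor$.

For $m\ge10$, these bounds give $(p+q)/2\le m-6$. For $m=9$, either $q\le2$ or $p=q=3$, so $u$ pays at most $3$.

Let $m=8$. We are done if $p+q\le4$. Otherwise there are two cases; we use the notation of Lemma 10.

- Suppose $q=2$ and $p\ge3$. Then $|W|\ge4$ by (P2). So $|R|\le2$, and at most one vertex of $R$ is not low. This contradicts Lemma 10(a).
- Suppose $q=1$ and $p=4$. If a second paid neighbour has degree $3$, then $|W|\ge3$. So $|R|\le3$, and at most one vertex of $R$ is not low, again contradicting Lemma 10(a). Hence the other three paid neighbours are weak and have degree $4$ or $5$. By Lemma 10(b) and R3, $u$ pays exactly $1+3\cdot\frac13=2$.

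All final charges are nonnegative, although their sum is $-12$. This contradiction proves Theorem 2(b), and completes the proof of Theorem 1. ∎
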